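\documentclass[envcountsame,oribibl]{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\rk}{{\operatorname{rk}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Qtr}{{\Q^{\operatorname{tr}}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\pp}{{\mathfrak p}}

\begin{document}

\title{Using abelian varieties to define rings of integers in finite extensions of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Rings of integers in finite extensions of totally real fields}
\institute{}

\maketitle

\begin{abstract}
Let $K$ be a finite extension of a totally real field,
possibly of infinite degree over $\Q$, and let $F \subseteq K$ be a number field.
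If some abelian variety $A$ over $F$ satisfies $\rk\, A(F) = \rk\, A(K) > 0$,
then $\OO_F$ is diophantine over $\OO_K$.
If the rank grows, even to infinity, the same holds with $F$ replaced by
the smallest field over which all the growth occurs.
\end{abstract}

\section{Introduction}
\label{introduction}

Hilbert's Tenth Problem over a commutative ring $R$ asks for an algorithm
that decides whether a given polynomial has a zero with coordinates in $R$.
We take the input polynomials to have coefficients in $\Z$;
this only strengthens a negative answer.
A set $S \subseteq R^n$ is {\em diophantine over $R$}
if it is the projection to $R^n$ of the zero set in $R^{n+m}$
of a polynomial with coefficients in $R$.
Such a polynomial is a {\em diophantine definition} of $S$.
By the work of M.~Davis, H.~Putnam, J.~Robinson~\cite{DPR}
and Yu.~Matiyasevich~\cite{Mat}, the problem over $\Z$ is undecidable.
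Hence it is undecidable over any ring of algebraic integers
over which $\Z$ is diophantine.

For a field $K$ of algebraic numbers, let $\OO_K$ be its ring of integers.
J.~Denef and L.~Lipshitz~\cite{DL} conjectured that $\Z$ is diophantine
over $\OO_K$ whenever $[K:\Q]$ is finite.
This is now a theorem of P.~Koymans and C.~Pagano~\cite{KP}
and of L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman~\cite{ABHS}.
For the recent work on $\Q$ and on number fields themselves,
see \cite{OAI} and~\cite{BB}.

Fields of infinite degree behave differently.
R.~Rumely~\cite{Rum} showed that the problem is decidable over the ring of
all algebraic integers, so some restriction on $K$ is needed.
The standard definitions of $\Z$ have two parts:
a congruence, and a bound that turns the congruence into an equality.
In a number field the bound comes from norms,
and in a totally real field it comes from sums of squares.
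Neither method applies directly to a field of infinite degree
with nonreal embeddings.
We give a substitute that works in every finite extension
of a totally real field.

\section{Hilbert's Tenth Problem over rings of integers of infinite degree}
\label{infinite}

B.~Poonen~\cite{Poo02} proved that for number fields $F \subseteq K$,
the ring $\OO_F$ is diophantine over $\OO_K$
as soon as some elliptic curve over $F$ has rank~$1$ over both fields.
Variants and extensions were given by G.~Cornelissen, T.~Pheidas and
K.~Zahidi~\cite{CPZ} and by A.~Shlapentokh~\cite{Shl08},~\cite{Shl09}.
The use of elliptic curves in totally real fields of infinite degree
goes back to Denef~\cite{Den}.

The strongest form of Poonen's theorem that we know of is due to
B.~Mazur, K.~Rubin and Shlapentokh~\cite[Theorem~1.1]{MRS};
see also their recent summary in~\cite[\S5]{MRS26}.
Write $\rk\, A(K) = \dim_\Q A(K) \otimes \Q$.
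They show that if $F$ is a number field, $K$ is algebraic over $F$,
and an abelian variety $A$ over $F$ has $\rk\, A(F) = \rk\, A(K) > 0$,
then $\OO_F$ is diophantine over $\OO_K$ in the following cases:
\begin{enumerate}
\item $K$ is a number field.
\item $K$ is totally real.
\item $K$ has degree $2$ over a totally real field.
\end{enumerate}
Our main theorem contains all three cases,
and allows any finite degree in the last.

\begin{theorem}
\label{main}
Let $K$ be an algebraic extension of $\Q$ that has finite degree over
a totally real field, and let $F \subseteq K$ be a number field.
Suppose that an abelian variety $A$ over $F$ satisfies
$\rk\, A(F) = \rk\, A(K) > 0$.
Then $\OO_F$ has a diophantine definition over $\OO_K$.
Its coefficients lie in $\OO_F$, and for each element of $\OO_F$
the auxiliary variables can be taken in $\OO_F$.
\end{theorem}

There is also a version in which the ranks need not be equal, or even finite.

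\begin{theorem}
\label{general}
Let $K$ and $F$ be as in Theorem~\ref{main},
and let $A$ be any abelian variety over $F$ with $\rk\, A(F)>0$.
There is a smallest field $L$ with $F \subseteq L \subseteq K$
such that $A(K)/A(L)$ is a torsion group,
and $\OO_L$ is diophantine over $\OO_K$.
\end{theorem}

When $L$ has infinite degree, Theorem~3.5 of~\cite{MRS} gives,
in cases 2 and~3, only some diophantine set lying between $\Z$ and $\OO_L$.

Here are two applications to Hilbert's Tenth Problem.

\begin{corollary}
\label{subrings}
Under the hypotheses of Theorem~\ref{main},
one polynomial with coefficients in $\Z$ is a diophantine definition of $\Z$
over every subring of $\OO_K$.
Hilbert's Tenth Problem is undecidable over each of these subrings.
\end{corollary}

\begin{proof}
By \cite{KP} or~\cite{ABHS}, $\Z$ is diophantine over $\OO_F$.
Use Theorem~\ref{main} to confine the variables of that definition to $\OO_F$.
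We obtain a system of equations over $\OO_F$ in variables $t,x_1,\dots,x_m$
such that every solution in $\OO_K$ has $t \in \Z$,
and every $t \in \Z$ extends to a solution in $\OO_F$.
Let $\beta_1,\dots,\beta_b$ be a $\Z$-basis of $\OO_F$.
Substitute $x_j=\sum_l y_{jl}\beta_l$, and write each polynomial of the system as
$\sum_l q_l(t,y)\beta_l$ with $q_l \in \Z[t,y]$.
The system formed by all the $q_l$ has a solution in $\Z$ for each $t \in \Z$,
and each of its solutions in $\OO_K$ gives a solution of the original system.
Combine the $q_l$ into one polynomial as in Section~\ref{preliminaries}.
\qed
\end{proof}

The second application has no hypothesis on ranks.
Let $\mu_{m^\infty}$ be the group of roots of unity
whose order divides a power of $m$.

\begin{corollary}
\label{cyclotomic}
Let $K_1$ be a finite abelian extension of an imaginary quadratic field,
and let $m \in \Z_{\ge 1}$.
Then $\Z$ is diophantine over every ring of algebraic integers
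contained in $K_1(\mu_{m^\infty})$.
\end{corollary}

Every cubic field with a nonreal embedding lies in such a $K_1$.
For example, the corollary covers the ring of integers of
$\Q(\sqrt[3]{2},\mu_{m^\infty})$ for every $m$.
For $m \ge 2$ this field falls under none of the three cases above.
The corresponding statement for subfields of $\Q(\mu_{m^\infty})$
was known; see~\cite[Theorem~5.1]{MRS26}.

The congruence part of our proof follows earlier work.
Approximating integers by ratios of coordinates of points,
and comparing numerator ideals, are ideas of \cite{Den} and~\cite{Poo02}.
They were carried over to abelian varieties in \cite{MRS} and~\cite{Poo25},
and our treatment is closest to the latter.
The new ingredients are Proposition~\ref{equality},
which replaces the bounds used in those papers,
and the interpolation in Section~\ref{infiniteL}.
The proposition rests on the classical fact that a unit of a CM field
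is real up to roots of unity and a bounded power.
That fact has been used for definability in \cite{DL} and~\cite{MRSunits},
and for Thue equations in~\cite{AP}.
We do not settle the case of an arbitrary algebraic extension $K$;
see Section~\ref{questions}.

\subsection{Preliminaries on diophantine sets over $\OO_K$}
\label{preliminaries}

We work inside $\Qbar \subset \C$.
Let $\Qtr$ be the field of all totally real algebraic numbers.
Let $K$ be as in Theorem~\ref{main}.
Choose a number field $M$, Galois over $\Q$ and containing $i=\sqrt{-1}$,
such that $K$ is contained in
	$$\Omega := M\Qtr.$$
Then $\Omega$ is Galois over $\Q$,
and $n:=[\Omega:\Qtr]$ is finite and at least~$2$.

Let $q>n$ be a prime.
The polynomial $T^q-2$ has no root in $\Qtr$, so it is irreducible over $\Qtr$,
so it has no root in $\Omega$.
Thus two equations $a=0$ and $b=0$ over $\Omega$
are equivalent to the single equation $a^q-2b^q=0$.
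It follows that finite intersections, as well as finite unions,
of diophantine sets are diophantine.

An element $x \in \OO_K$ is nonzero if and only if
it divides $(2y-1)(3z-1)$ for some $y,z \in \OO_K$;
see \cite{Den} or~\cite[Lemma~4.6]{MRS}.
We may therefore use variables that range over $K$,
by writing them as fractions with nonzero denominators.
We call a subset of $K^m$ diophantine over $\OO_K$
if the set of tuples of numerators and denominators representing it is.

Below, $v$ ranges over the nonarchimedean valuations of $\Qbar$,
written additively, with $v(0)=\infty$.
For an algebraic integer $m$ and for $t \in \Qbar$, put
	$$v_m(t) := \min\{\, v(m),\ \max\{v(t),0\} \,\}.$$
Write $t \preceq_m u$ if $v_m(t) \le v_m(u)$ for all $v$.
We drop the subscript when $m=0$.
So $t \preceq u$ says that the numerator ideal of $t$ divides that of $u$.
The following properties are immediate.
\begin{itemize}
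\item The relation $\preceq_m$ is transitive,
and is preserved by automorphisms fixing $m$.
\item If $t \preceq_m u$ and $t \preceq_m u'$, then $t \preceq_m u-u'$.
\item If $t$ and $u$ are algebraic integers and $t \mid m$,
then $t \preceq_m u$ if and only if $t \mid u$.
\end{itemize}

\begin{lemma}
\label{ideals}
The set of $(m,t,u) \in \OO_K \times K \times K$ with $t \preceq_m u$
is diophantine over $\OO_K$.
\end{lemma}

\begin{proof}
For $m=0$ we have
	$$t \preceq u \iff (\exists a,b \in \OO_K)\; u=t(au+b).$$
This is clear if $tu=0$.
Otherwise both sides say that $1/t$ lies in the fractional ideal $(1,1/u)$.

Now let $m \ne 0$, and let $I=m\OO_K+\{\, e \in \OO_K : t \preceq e \,\}$.
Membership in $I$ is diophantine by the previous paragraph.
We claim that
	$$t \preceq_m u \iff (\exists a,c \in I)\; (1-c)u=a.$$
Suppose that $a$ and $c$ exist.
If $v_m(t)>0$, then $v(c)>0$, so $v(u)=v(a) \ge v_m(t)$.
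Hence $t \preceq_m u$.
Conversely, suppose that $t \preceq_m u$.
We may replace $K$ by the number field $\Q(m,t,u)$.
Then $I$ has valuation $v_m(t)$ at each $v$,
and $u$ is integral at the primes dividing $I$.
By the Chinese remainder theorem there is $c \in I$
such that $(1-c)u$ is integral.
Comparing valuations shows that $(1-c)u \in I$.
\qed
\end{proof}

\subsection{Equality from divisibility in $\OO_\Omega$}

\begin{lemma}
\label{realunits}
If $u$ is a unit of the ring of integers of $\Qtr(i)$
and $u \equiv 1 \pmod 3$, then $u=\bar u$.
\end{lemma}

\begin{proof}
Complex conjugation commutes with every automorphism of $\Qtr(i)$,
so all conjugates of $u/\bar u$ have absolute value~$1$.
Hence $(u/\bar u-1)/3$ is an algebraic integer
whose conjugates all have absolute value at most $2/3$.
Its norm is therefore zero.
\qed
\end{proof}

\begin{proposition}
\label{equality}
There is a polynomial $f \in 3\Z[T]$ with no rational root
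that has the following property.
If $x,y \in \OO_\Omega$, and both $f(x)$ and $f(y)$ divide $x-y$, then $x=y$.
\end{proposition}

\begin{proof}
Choose $\theta \in \OO_M$ with $M=\Q(\theta)$.
Then $1,\theta,\dots,\theta^{n-1}$ is a basis of $\Omega$ over $\Qtr$.
Put
\begin{align*}
	\Lambda &:= \{\, a_0+a_1\theta+\dots+a_{n-1}\theta^{n-1} :
		a_0,\dots,a_{n-1} \in \{1,\dots,n+1\} \,\},\\
	f(T) &:= 3 \prod_{\alpha \in \Lambda} N_{M/\Q}(T-\alpha).
\end{align*}
No element of $\Lambda$ is rational, so $f$ has no rational root.

Suppose that $f(x)$ and $f(y)$ divide $x-y$, and that $x \ne y$.
Then $f(x)f(y) \ne 0$.
Let $\alpha \in \Lambda$.
Since $3(x-\alpha)$ divides $x-y$, the element
	$$u := \frac{y-\alpha}{x-\alpha} = 1-\frac{x-y}{x-\alpha}$$
is an algebraic integer congruent to $1$ modulo $3$.
By symmetry so is $1/u$, so $u$ is a unit.

Let $G=\Gal(\Omega/\Qtr)$ and $H=\Gal(\Omega/\Qtr(i))$.
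Complex conjugation lies in $G$ and carries $H$ to its other coset $G-H$.
Lemma~\ref{realunits}, applied to the norm of $u$ to $\Qtr(i)$,
gives $\prod_{\tau \in H} \tau u = \prod_{\tau \in G-H} \tau u$.
In other words, the equation
\begin{equation}
\label{identity}
	\prod_{\tau \in H} (\tau y-T_\tau) \prod_{\tau \in G-H} (\tau x-T_\tau)
	= \prod_{\tau \in H} (\tau x-T_\tau) \prod_{\tau \in G-H} (\tau y-T_\tau)
\end{equation}
holds when $T_\tau=\sum_j a_j (\tau\theta)^j$
with all $a_j \in \{1,\dots,n+1\}$.
After this substitution both sides are polynomials
of degree at most $n$ in each $a_j$, so they are equal as polynomials.
The Vandermonde matrix $((\tau\theta)^j)$ is invertible.
Hence \eqref{identity} is an identity in $n$ independent variables $T_\tau$.

Now set the variable indexed by the identity of $G$ equal to $x$.
The right side becomes zero.
The left side becomes $y-x$ times a nonzero polynomial in the other variables.
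This is a contradiction.
\qed
\end{proof}

We fix such an $f$ for the rest of the paper.

\begin{lemma}
\label{descent}
Let $L$ be a subfield of $\Omega$, and let $x \in \OO_\Omega$.
Suppose that there exist $m \in \OO_L$ (possibly zero) and $y,w \in L$ such that
	$$f(x) \mid m \qquad\text{and}\qquad f(x) \preceq_m y \preceq_m x-w.$$
Then $x \in \OO_L$.
\end{lemma}\begin{proof}
Let $\sigma \in \Gal(\Omega/L)$.
From $y \preceq_m x-w$ we get $y \preceq_m \sigma x-w$,
and hence $y \preceq_m \sigma x-x$.
Therefore $f(x) \mid \sigma x-x$.
The same holds with $\sigma^{-1}$ in place of $\sigma$.
Applying $\sigma$ to that divisibility gives $f(\sigma x) \mid x-\sigma x$.
By Proposition~\ref{equality}, $\sigma x=x$.
\qed
\end{proof}

\subsection{Points near the origin of an abelian variety}

Let $A$ be an abelian variety over $F$,
and let $P_0 \in A(F)$ have infinite order.
Embed $A$ in $\PP^s_F$ so that its origin is $O=(1:0:\dots:0)$,
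and put $z_j=X_j/X_0$ for $1 \le j \le s$.
For all but finitely many prime numbers $p$,
the closure $\calA$ of $A$ in $\PP^s$ over $\OO_F \otimes \Z_{(p)}$
is an abelian scheme. Fix such a $p$, and define
	$$\overline{B} := \{\, P \in A(\Qbar) : X_0(P) \ne 0 \text{ and }
		p^2 \preceq z_j(P) \text{ for all } j \,\},
	\qquad B := \overline{B} \cap A(K).$$
By Lemma~\ref{ideals}, the set $B$, viewed in $K^s$,
is diophantine over $\OO_K$.

\begin{lemma}
\label{kernel}
The set $\overline{B}$ is a torsion-free subgroup of $A(\Qbar)$
stable under $\Gal(\Qbar/F)$,
and $A(\Qbar)/\overline{B}$ is a torsion group.
\end{lemma}

\begin{proof}
For a finite extension $F'$ of $F$, the set $\overline{B} \cap A(F')$ is the
kernel of the reduction map from $A(F')$
to the finite group $\calA(\OO_{F'}/p^2)$.
This gives every assertion except the absence of torsion.

Let $R$ be the completion of $\OO_{F'}$ at a valuation $v$ above $p$.
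The kernel of $\calA(R) \rightarrow \calA(R/p^2)$
is the set $(p^2R)^{\dim A}$, with a formal group law over $R$.
Let $t$ be a nonzero element of it,
and let $e \ge 2v(p)$ be the least valuation of a coordinate of $t$.
For any prime $\ell$,
the coordinates of $[\ell](t)-\ell t$ have valuation at least $2e$.
Some coordinate of $\ell t$ has valuation at most $e+v(p)<2e$.
Hence $[\ell](t) \ne 0$.
\qed
\end{proof}

From now on, $L$ denotes the field generated over $F$
by the coordinates of the points of $B$.

\begin{lemma}
\label{smallest}
\mbox{}
\begin{enumerate}
\item $L$ is the smallest field between $F$ and $K$
such that $A(K)/A(L)$ is torsion.
In particular, $L=F$ if $\rk\, A(F)=\rk\, A(K)$.
\item Every element of $L$ lies in $F(Q)$ for a single point $Q \in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $A(K)/A(L)$ is a quotient of the torsion group $A(K)/B$.
Suppose that $F \subseteq L' \subseteq K$ and that $A(K)/A(L')$ is torsion.
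If $P \in B$ and $\sigma \in \Gal(\Qbar/L')$,
then $\sigma P-P$ is a torsion point of $\overline{B}$, so $\sigma P=P$.
Thus $L \subseteq L'$. This proves statement~1.

An element of $L$ lies in $F'=F(Q_1,\dots,Q_r)$ for some $Q_j \in B$.
Let $\sigma$ be an $F$-embedding of $F'$ in $\Qbar$ other than the inclusion.
Then $(k_j) \mapsto \sum_j k_j(\sigma Q_j-Q_j)$
is a nonzero homomorphism from $\Z^r$ to the torsion-free group $\overline{B}$,
so its kernel has rank less than $r$.
Choose $(k_j)$ outside these finitely many kernels.
Then $Q=\sum_j k_jQ_j$ satisfies $F(Q)=F'$.
\qed
\end{proof}

\subsection{Ratios of coordinates}

Let $D_0$ be the set of all coordinates $z_j(P)$ of points $P \in B$.
For $c \in D_0$, put $\phi_c=\sum_{j=1}^s c^{j-1}z_j$. Define
	$$D := \left\{\, \frac{\phi_c(Q)}{\phi_c(P)} :
		c \in D_0,\ P,Q \in B,\ \phi_c(P) \ne 0 \,\right\}.$$
The set $D$ is diophantine over $\OO_K$, and it is contained in $L$.

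For a prime $\pp$ of $F$, let $F_\pp$ be the completion,
and let $\overline{F}_\pp$ be an algebraic closure of it.

\begin{lemma}
\label{limits}
Let $\Sigma$ be a nonempty finite set of primes of $F$,
let $Q \in A(K)$, and let $F'=F(Q)$.
There is a sequence $(w_r)$ in $D \cap F'$ such that,
for each $\pp \in \Sigma$ and each $F$-embedding
$\iota : F' \rightarrow \overline{F}_\pp$,
the sequence $(\iota w_r)$ has a limit $\eta_\iota \in \overline{F}_\pp$,
and the following hold.
\begin{enumerate}
\item If $Q=kP_0$ with $k \in \Z$, then $\eta_\iota=k$.
\item If $Q \in B$, then for each $\pp \in \Sigma$
the limits $\eta_\iota$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a finite extension of $F_\pp$ containing every $\iota F'$.
The group $A(E)$ is a compact Lie group over $E$.
Its logarithm $\log : A(E) \rightarrow \Lie(A) \otimes_F E$
is an analytic homomorphism whose differential at $O$ is the identity
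and whose kernel is the torsion subgroup~\cite[III, \S7.6]{Bou}.
For $R \in A(E)$, the points $r!\,R$ tend to $O$ as $r \rightarrow \infty$,
and $r!$ tends to $0$ in $E$.
Since $\phi_c(O)=0$, Taylor expansion at $O$ gives, for $c \in D_0 \cap F$,
\begin{equation}
\label{derivative}
	\lim_{r \rightarrow \infty} \frac{\phi_c(r!\,R)}{r!} = d\phi_c(\log R).
\end{equation}

The differentials $dz_j$ span the cotangent space at $O$.
So if $R$ has infinite order, then
$d\phi_c(\log R)=\sum_j c^{j-1}dz_j(\log R)$ is a nonzero polynomial in $c$.
The set $D_0 \cap F$ is infinite,
because $B$ contains infinitely many multiples of $P_0$.
We can therefore choose $c \in D_0 \cap F$ such that, for every $\pp \in \Sigma$,
we have $d\phi_c(\log R) \ne 0$ for $R=P_0$
and for each difference $R=\iota Q-\iota'Q$ of infinite order.

For large $r$, the points $r!\,Q$ and $r!\,P_0$ lie in $B$,
and $\phi_c(r!\,P_0) \ne 0$ by~\eqref{derivative}.
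For these $r$, put $w_r=\phi_c(r!\,Q)/\phi_c(r!\,P_0)$.
By~\eqref{derivative},
	$$\iota w_r \longrightarrow
	\eta_\iota := \frac{d\phi_c(\log \iota Q)}{d\phi_c(\log P_0)}.$$
Statement~1 follows at once.
If $Q \in B$, then by Lemma~\ref{kernel}
any two distinct conjugates of $Q$ over $F$ differ by a point of infinite order.
So statement~2 follows from the choice of $c$.
\qed
\end{proof}

\subsection{Diophantine definition of $\OO_F$ over $\OO_K$}

\begin{lemma}
\label{between}
There is a set $S$, diophantine over $\OO_K$,
with $\Z \subseteq S \subseteq \OO_L$.
\end{lemma}

\begin{proof}
Let
	$$S := \{\, x \in \OO_K : (\exists y,w \in D)\;
		f(x) \preceq y \preceq x-w \,\}.$$
This set is diophantine by Lemma~\ref{ideals}.
It is contained in $\OO_L$ by Lemma~\ref{descent} with $m=0$.

Let $k \in \Z$. Then $f(k)$ is a nonzero multiple of $3$.
Apply Lemma~\ref{limits} to $Q=f(k)P_0$ and the primes dividing $f(k)$.
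This gives $y \in D \cap F$ with the same valuation as $f(k)$
at each of these primes.
So $y \ne 0$ and $f(k) \preceq y$.
Apply Lemma~\ref{limits} again, to $Q=kP_0$
and the finitely many primes at which $y$ has positive valuation.
This gives $w \in D$ with $y \preceq k-w$.
Hence $k \in S$.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{main}.}
By Lemma~\ref{smallest} we have $L=F$, so $\Z \subseteq S \subseteq \OO_F$.
If $\beta_1,\dots,\beta_b$ is a $\Z$-basis of $\OO_F$,
then $\OO_F=\beta_1S+\dots+\beta_bS$, and this set is diophantine over $\OO_K$.

The equations used have coefficients in $\OO_F$.
They depend on $\Omega$ and $A$, but not otherwise on $K$.
So the argument applies to the same equations with $K$ replaced by $F$.
This proves the last assertion of the theorem.
\qed

\subsection{Diophantine definition of $\OO_L$ over $\OO_K$}
\label{infiniteL}

If $L$ has infinite degree, we cannot finish by taking linear combinations.
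Instead we verify the hypotheses of Lemma~\ref{descent}
for elements $x$ of arbitrarily large degree.
The point is that $x$ has to be approximated only at the primes dividing $f(x)$.
For a suitable $x$, the number of conjugates involved at each prime of $F$
is at most $\deg f$, apart from some primes that are easy to handle.

Let $S$ be as in Lemma~\ref{between}, and put
	$$C := \{\, (\beta_1s_1+\dots+\beta_bs_b)/s_0 :
		s_0,\dots,s_b \in S,\ s_0 \ne 0 \,\}.$$
Then $F \subseteq C \subseteq L$.
Let $S'$ be the set of $x \in \OO_K$ for which there exist
$m \in S-\{0\}$, $w \in D$,
and polynomials $g,h$ of degree at most $\deg f$ with coefficients in $C$,
such that
\begin{equation}
\label{test}
	f(x) \mid m \qquad\text{and}\qquad f(x) \preceq_m g(w) \preceq_m x-h(w).
\end{equation}
By Lemmas \ref{ideals} and~\ref{descent},
$S'$ is diophantine over $\OO_K$ and contained in $\OO_L$.

\begin{lemma}
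\label{interpolation}
Let $Q \in B$, and let $\xi$ be an algebraic integer with $F(\xi)=F(Q)$.
Let $\Delta \in \Z_{\ge 1}$ be divisible by every difference
of two distinct conjugates of $\xi$ over $F$.
Then $N\xi \in S'$ for every positive multiple $N$ of $f(0)^2\Delta$.
\end{lemma}

\begin{proof}
Put $F'=F(Q)$ and $x=N\xi$.
If $v(N)>0$, then $v(x) \ge v(N)>v(f(0))$, and hence
\begin{equation}
\label{badprimes}
	v(f(x))=v(f(0))<v(x).
\end{equation}
There are such $v$, since $3 \mid N$. In particular $f(x) \ne 0$.
Let $m=N_{F'/\Q}(f(x))$, a nonzero integer divisible by $f(x)$.
Let $\Sigma$ be the set of primes of $F$ dividing $m$.
Take $w_r$ and $\eta_\iota$ from Lemma~\ref{limits}.

Fix $\pp \in \Sigma$, and let $v$ be the valuation of $\overline{F}_\pp$.
We claim that there are $g_\pp,h_\pp \in F_\pp[T]$ of degree at most $\deg f$
such that, for all $F$-embeddings $\iota : F' \rightarrow \overline{F}_\pp$,
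\begin{equation}
\label{local}
	v_m(f(\iota x)) \le v_m(g_\pp(\eta_\iota))
		\le v_m(\iota x-h_\pp(\eta_\iota)).
\end{equation}
If $\pp \mid N$, then by~\eqref{badprimes}
we can take $g_\pp=f(0)$ and $h_\pp=0$.

Suppose that $\pp \nmid N$.
Then the elements $\iota x$ have distinct images in the residue field,
and $f$ is nonzero modulo $\pp$.
So the set $J=\{\, \iota : v(f(\iota x))>0 \,\}$ has at most $\deg f$ elements.
The $\eta_\iota$ are distinct. Put
	$$g_\pp = \gamma \prod_{\iota \in J} (T-\eta_\iota),$$
where $\gamma \in F_\pp^\times$ has valuation so negative
that $v(g_\pp(\eta_\iota)) \le 0$ for all $\iota \notin J$.
Let $h_\pp$ be the polynomial of degree less than $\#J$
with $h_\pp(\eta_\iota)=\iota x$ for all $\iota \in J$;
if $J$ is empty, let $h_\pp=0$.
Every $\rho \in \Gal(\overline{F}_\pp/F_\pp)$ preserves $J$
and satisfies $\rho\eta_\iota=\eta_{\rho\iota}$.
Hence $g_\pp$ and $h_\pp$ have coefficients in $F_\pp$.
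For $\iota \in J$, the last two terms of~\eqref{local} equal $v(m)$.
For $\iota \notin J$, the first two terms equal $0$.
This proves the claim.

The value $v_m(t)$ does not change
when an element of valuation at least $v(m)$ is added to $t$.
So \eqref{local} persists under small changes
of the $\eta_\iota$ and of the coefficients of $g_\pp$ and $h_\pp$.
By weak approximation, choose $g,h \in F[T]$ of degree at most $\deg f$
sufficiently close to $g_\pp,h_\pp$ for all $\pp \in \Sigma$.
Then let $w=w_r$ with $r$ large.
The inequalities required by~\eqref{test}
now hold at every valuation above $\Sigma$.
At all other valuations $v_m$ is identically zero.
Thus $x \in S'$.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{general}.}
The first assertion is part of Lemma~\ref{smallest}.
Let $t \in L$, and choose $Q \in B$ with $t \in F(Q)$.
If $\xi$ generates $F(Q)$ over $F$,
then so do $t+k\xi$ and $k\xi$ for all but finitely many $k \in \Z$.
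Clearing denominators, we can write $t=(\xi_1-\xi_2)/N_0$,
where $N_0 \in \Z_{\ge 1}$ and $\xi_1,\xi_2$ are integral generators
of $F(Q)$ over $F$.
By Lemma~\ref{interpolation}, there is $N \in \Z_{\ge 1}$
with $N\xi_1,N\xi_2 \in S'$.
Since $S$ and $S'$ are contained in $\OO_L$, it follows that
	$$\OO_L = \{\, t \in \OO_K :
	(\exists x_1,x_2 \in S')(\exists s \in S-\{0\})\; st=x_1-x_2 \,\}.$$
This set is diophantine over $\OO_K$.
\qed

\subsection{Cyclotomic towers}

We use the following theorem of K.~Kato~\cite[Theorem~14.4]{Kat},
which incorporates results of K.~Ribet and D.~Rohrlich.
If an abelian variety $W$ over $\Q$ is a quotient of some $J_1(N)$,
then $W(\Q(\mu_{m^\infty}))$ is finitely generated for every $m \ge 1$.

\medskip
\noindent
{\em Proof of Corollary~\ref{cyclotomic}.}
Let $k$ be the imaginary quadratic field.
Each Hecke character $\varphi$ of $k$ of infinity type $(1,0)$ or $(0,1)$
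gives a newform of weight~$2$ whose $\ell$-adic representation
is $\Ind_k^\Q \varphi$; see~\cite[\S3]{Rib}.
Take two such newforms that are not Galois conjugate,
and let $A$ be the product of the corresponding abelian varieties over $\Q$.
Then $A$ is a quotient of some $J_1(N)$, and $\dim A \ge 2$.

Map $X_1(N)$ to $A$, sending a rational cusp to the origin.
The image is a curve that generates $A$,
so it is not a translate of an elliptic curve.
By M.~Raynaud's theorem~\cite{Ray},
such a curve contains only finitely many torsion points.
On the other hand, the elements of $k$ in the upper half plane
give infinitely many points of $X_1(N)$,
all defined over abelian extensions of $k$~\cite[Theorem~6.31]{Shi}.
Enlarging $K_1$ only strengthens the corollary,
so we may assume that $\rk\, A(K_1)>0$.

Let $W$ be the Weil restriction of $A_{K_1}$ to $\Q$.
Over $\Qbar_\ell$, its Tate module is a sum of representations
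$\Ind_k^\Q(\varphi\psi)$, where $\varphi$ has one of the two infinity types above
and $\psi$ is a character of $\Gal(K_1/k)$.
Each summand therefore comes from a newform of weight~$2$.
By the isogeny theorem of G.~Faltings~\cite{Fal},
each simple factor of $W$ is a quotient of some $J_1(N')$.
Kato's theorem now shows that $W(\Q(\mu_{m^\infty}))$ has finite rank.

Put $K=K_1(\mu_{m^\infty})$.
The group $A(K)$ is a direct factor of
$A(K_1 \otimes_\Q \Q(\mu_{m^\infty}))=W(\Q(\mu_{m^\infty}))$.
So $0<\rk\, A(K)<\infty$,
and $\rk\, A(F)=\rk\, A(K)$ for some number field $F \subseteq K$.
Finally, $K$ has finite degree over the maximal real subfield
of $\Q(\mu_{m^\infty})$, which is totally real.
Apply Corollary~\ref{subrings}.
\qed

\subsection{Questions}
\label{questions}

\begin{enumerate}
\item Does Theorem~\ref{main} hold for every algebraic extension $K$ of $F$?
We have neither a proof nor a counterexample.
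Our argument works whenever $K$ lies in a Galois extension $\Omega \ne \Qbar$
of $\Q$ that satisfies Proposition~\ref{equality}.
But the proposition does not hold for every Galois extension.
Indeed, let $f \in \Z[T]$ with $f(0) \ne 0$, put $h(T)=f(f(0)T)/f(0) \in \Z[T]$,
and let $u$ be a root of $T^e+h(T)$ with $e>\deg f$.
Then $u$ and $h(u)=-u^e$ are units.
So $x=f(0)u$ and $y=0$ are distinct,
although $f(x)$ and $f(y)$ both divide $x-y$.

\item Does Proposition~\ref{equality} hold
for every Galois extension of $\Q$ that is abelian over a number field?
Does it hold for every $p$-adic Lie extension?

\item Let $K_1$ be an arbitrary number field, and let $m \ge 1$.
Is there an abelian variety of finite positive rank over $K_1(\mu_{m^\infty})$?
A positive answer for all $m$ would remove the restriction on $K_1$
from Corollary~\ref{cyclotomic}.
\end{enumerate}

\end{document}
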